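\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newcommand\Q{\mathbb Q}
\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\PP{\mathbb P}
\newcommand\Qbar{\overline{\mathbb Q}}
\newcommand\OO{\mathcal O}
\newcommand\LL{\mathcal L}
\newcommand\UU{\mathcal U}
\newcommand\fa{\mathfrak a}
\newcommand\fc{\mathfrak c}
\newcommand\Nm{\mathrm N}
\newcommand\rd{\mathrm{rd}}
\newcommand\Gal{\mathrm{Gal}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorema}{Theorem}
\renewcommand\thetheorema{\Alph{theorema}}
\newtheorem*{corollary*}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title[Class field towers and the Subspace Theorem]{Class field towers and the number of subspaces in the Subspace Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

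\begin{document}

\begin{abstract}
The quantitative Subspace Theorem for $s$ places and exponent $n+\delta$ allows a number of exceptional subspaces which is exponential in $s$. We show that this cannot be avoided for any $n\geq2$ and any $\delta<1/4$, and that the optimal base of the exponential has order $\delta^{-(n-1)}$ as $\delta\to0$. In particular, the factor $(C/\delta)^s$ in the quantitative Roth Theorem over number fields is sharp up to the value of $C$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Roth's Theorem and Schmidt's Subspace Theorem owe many of their applications to the fact that their exceptions can be counted. In the known counts, three quantities appear besides the dimension.
\begin{enumerate}
\item The amount $\delta$ by which the exponent exceeds the critical one.
\item The number and degrees of the linear forms.
\item\label{pt:places} The number $s$ of places at which approximation is measured.
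\end{enumerate}
The first contributes a polynomial factor once $s$ is fixed, and the second a logarithmic one, but the third contributes an exponential factor. In this paper we show that the exponential dependence on~\eqref{pt:places} is necessary, and we determine its base up to a constant factor.
\smallskip

Let $K$ be a number field. For a place $v$ of $K$ above the place $p\leq\infty$ of $\Q$, let $|\cdot|_v$ extend the usual absolute value $|\cdot|_p$, put $\|\cdot\|_v=|\cdot|_v^{[K_v:\Q_p]/[K:\Q]}$, and extend these to $\Qbar$ in some way. For $x\in K^n\setminus\{0\}$ put
\[
\|x\|_v=\max_j\|x_j\|_v\,,\qquad H(x)=\prod_v\|x\|_v\,,\qquad h(x)=\log H(x)\,.
\]
For $\alpha\in K$ we write $h(\alpha)=h(\alpha,1)$ and $H(\alpha)=H(\alpha,1)$. Let $S$ be a finite set of places of $K$, and for each $v\in S$ let $L_{1,v},\dots,L_{n,v}$ be linearly independent linear forms in $X_1,\dots,X_n$ with algebraic coefficients. The Subspace Theorem of Schmidt and Schlickewei says that the solutions $x\in\PP^{n-1}(K)$ of
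\begin{equation}\label{eq:subspace}
\prod_{v\in S}\prod_{i=1}^n\frac{\|L_{i,v}(x)\|_v}{\|x\|_v}\leq H(x)^{-n-\delta}
\end{equation}
lie in finitely many proper subspaces. The first bound on their number is due to Schmidt \cite{Sch}. After improvements by Schlickewei and Evertse (see \cite{Eve}), Evertse and Ferretti \cite[Corollary~3.2]{EF} obtained a bound for the solutions of large height in which $s$ enters through the factor $(9n^2/\delta)^{ns}$. Their bound does not depend on $K$.

To state our results, fix a finite set $\LL$ of linear forms with algebraic coefficients, containing $X_1,\dots,X_n$. For $0<\delta\leq1$ and $T>0$, let
\[
N_\LL(s,\delta,T)
\]
be the least integer $N$ with the following property: for every number field $K$, every $S$ with $\#S\leq s$, and every choice of independent forms $L_{i,v}\in\LL$, the solutions of~\eqref{eq:subspace} with $h(x)\geq T/\delta$ lie in a union of $N$ proper subspaces of $\Qbar^n$. The condition $h(x)\geq T/\delta$ is the usual restriction to large solutions.

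\begin{theorema}\label{thm:main}
Let $n\geq2$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{part:upper} For every $\LL$ there is $T_0$ such that, for all $T\geq T_0$ and $0<\delta\leq1$,
\[
\limsup_{s\to\infty}N_\LL(s,\delta,T)^{1/s}\leq\left(\frac{28(n+1)}\delta\right)^{n-1}.
\]
\item\label{part:lower} There is a set $\LL$ of $2n$ forms with the following property. For every $T>0$ there is $c>0$ such that, for all $0<\delta\leq c$,
\[
\liminf_{s\to\infty}N_\LL(s,\delta,T)^{1/s}\geq\left(\frac c\delta\right)^{n-1}.
\]
\end{enumerate}
\end{theorema}

The substance of the theorem is part~\ref{part:lower}. Part~\ref{part:upper} follows from the work of Evertse and Ferretti by a classical reduction of Mahler, carried out so as to give the exponent $n-1$ in place of $n$.

For $n=2$ a proper subspace is a single projective point, and we obtain many exceptions to Roth's Theorem. As usual, $\xi-\infty$ stands for $1/\xi$.

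\begin{corollary*}[to Theorem~\ref{thm:main}]
For every $T>0$ there is $c>0$ with the following property. For each $0<\delta\leq c$ there are totally real fields $K$ of arbitrarily large degree $s$, and targets $\alpha_v\in\{0,\infty,\sqrt2,-\sqrt2\}$ at their real places, such that
\[
\prod_{v\mid\infty}\min\big(1,\|\xi-\alpha_v\|_v\big)\leq H(\xi)^{-2-\delta}
\]
has at least $(c/\delta)^s$ solutions $\xi\in K$ with $h(\xi)\geq T/\delta$.
\end{corollary*}

The constant $c$ is very small, and it tends to $0$ as $T$ grows. So Theorem~\ref{thm:main} leaves open the possibility of a subexponential bound when $\delta$ is of moderate size, or when the height threshold is raised. Our second theorem excludes both.

\begin{theorema}\label{thm:quarter}
Let $n\geq2$ and $\LL=\{X_1,\dots,X_n,X_1-X_2\}$. Then for every $0<\delta<1/4$ and every $T>0$,
\[
\liminf_{s\to\infty}N_\LL(s,\delta,T)^{1/s}>1\,.
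\]
\end{theorema}

The earlier lower bounds in terms of $s$ that we know of come from unit equations. Over $\Q$, Erd\H os, Stewart and Tijdeman \cite{EST} found $S$-unit equations in two unknowns with $\exp(c\sqrt{s/\log s})$ solutions, and Konyagin and Soundararajan \cite{KS} raised this to $\exp(s^{2-\sqrt2-o(1)})$. Both are subexponential. The work closest to ours is that of Bloom, Sawin, Schildkraut and Zhelezov \cite{BSSZ}. They use totally real fields of bounded root discriminant to show that a unit equation in sufficiently many unknowns can have exponentially many solutions in the degree of the field. The idea of counting units in such fields is theirs. Our results hold in every dimension $n\geq2$, count subspaces rather than solutions, and give the correct dependence of the base on $\delta$.

\subsubsection*{Remarks}

1) The right-hand side of~\eqref{eq:subspace} is often multiplied by $\prod_{v\in S}\|\det(L_{1,v},\dots,L_{n,v})\|_v$. This factor is bounded above and below in terms of $\LL$. For large $T$ it is absorbed by multiplying $\delta$ by a factor close to $1$.

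2) The field $K$ varies with $s$ in our examples. So our lower bounds constrain any estimate which, like that of \cite{EF}, is uniform in $K$. They also rule out any estimate subexponential in $s+[K:\Q]$, since $[K:\Q]\leq s$ throughout. They say nothing about a fixed field such as $\Q$.

3) We do not know whether Theorem~\ref{thm:quarter} holds for $n=2$ and $1/4\leq\delta\leq1$. In particular, we do not decide whether $x+y=1$, which corresponds to $\delta=1$, can have exponentially many solutions in $S$-units.

\subsection{Outline of the method}

Both lower bounds start from a large supply of points at which the product in~\eqref{eq:subspace} is about $H(x)^{-n}$, by the product formula. We then compare the size of this supply with the number of local classes at one real place. In a field of degree $D$, forcing a point to be within $e^{-\Gamma D}$ of a given point at that place costs a factor $e^{O(\Gamma D)}$ in the count and gains a factor $e^{-\Gamma}$ in~\eqref{eq:subspace}. We need $\Gamma\geq\delta h(x)$.

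For Theorem~\ref{thm:main}, the points are the units of a degree $n$ extension $M/K$, and the linear forms are the factors of the norm form. If the root discriminant is bounded, there are at least $(ch)^{(n-1)D}$ classes of units of height at most $h$ modulo $K^\times$. With $h$ of order $1/\delta$, the local condition costs only $C^D$. We choose $M/K$ with Galois group $S_n$, which ensures that no hyperplane contains more than $C^D$ of these points.

For Theorem~\ref{thm:quarter}, we need a supply of size $e^{(1/4-o(1))hD}$. It consists of $S$-units in a tower with $t$ ramified primes in which about $t^2$ small primes have residue degree at most $2$.

\subsection*{Overview of sections}

In \S\ref{s:towers} we collect the towers of fields and the geometry of numbers that we need. In \S\ref{s:upper} we prove Theorem~\ref{thm:main}\ref{part:upper}. In \S\ref{s:lower} we prove Theorem~\ref{thm:main}\ref{part:lower} and the Corollary, and in \S\ref{s:quarter} we prove Theorem~\ref{thm:quarter}.

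\section{Totally real fields of bounded root discriminant}\label{s:towers}

We write $\rd(K)=|\mathrm{disc}(K)|^{1/[K:\Q]}$. This is constant in unramified extensions and satisfies $\rd(KK')\leq\rd(K)\rd(K')$.

\subsection{Two families of fields}

The first family has degrees which leave no large gaps.

\begin{lemma}\label{lem:dense_degrees}
Let $\Delta$ be a positive integer. There is a sequence of totally real fields $K_j$ of bounded root discriminant, unramified at the primes dividing $\Delta$, whose degrees $s_j$ increase to infinity and satisfy $s_{j+1}/s_j\to1$.
\begin{proof}
By the theorem of Golod and Shafarevich \cite{Roq}, a field with $r$ infinite places has an infinite $\ell$-class field tower if the $\ell$-rank of its class group is at least $2+2\sqrt{r+1}$. Choose a real quadratic field and a cyclic cubic field, each ramified at exactly eight primes, none of which divides $\Delta$. By genus theory, the class group of the first has $2$-rank at least $6$, and that of the second has $3$-rank at least $7$. So the $2$-tower of the first and the $3$-tower of the second are infinite.

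These towers are totally real, and contain fields of degree $2^a$ and $3^{a'}$ respectively for all $a,a'\geq1$. The composita have degree $2^a3^{a'}$ and bounded root discriminant, and are unramified at the primes dividing $\Delta$. Since $\log2/\log3$ is irrational, the ratio of consecutive integers of the form $2^a3^{a'}$ tends to $1$.
\end{proof}
\end{lemma}

The second family has many primes of small norm. Imposing powers of Frobenius elements as extra relations is a technique of Hajir, Maire and Ramakrishna \cite{HMR}. Towers with many primes of residue degree at most $2$ were also used by Sawin \cite{Saw} for the unit distance problem.

\begin{lemma}\label{lem:small_primes}
Let $t$ be a sufficiently large integer and put $m=\lfloor t^2/5\rfloor$. There are numbers $b=t^{1+o(1)}$ and $Y=t^{4+o(1)}$, depending only on $t$, with the following property. For every power of two $D\geq2$, there is a totally real field $K$ of degree $D$ with $\rd(K)\leq e^{2b}$ which has at least $mD/2$ prime ideals of norm at most $Y$.
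\begin{proof}
Let $q_1,\dots,q_t$ be the first $t$ primes congruent to $1$ modulo $4$, and let $P$ consist of the $m$ smallest primes different from the $q_i$. Put $2b=\sum_i\log q_i$ and $Y=(\max P)^2$. These have the stated sizes by the prime number theorem in progressions.

Let $G$ be the Galois group of the maximal totally real pro-$2$ extension of $\Q$ unramified outside the $q_i$. The quadratic subfields of this extension generate $\Q(\sqrt{q_1},\dots,\sqrt{q_t})$, so $G$ has generator rank $t$. By Shafarevich's bound \cite[Chapter~11]{Koch}, its relation rank is at most $t+1$.

Let $G'$ be the quotient of $G$ by the closed normal subgroup generated by the squares of Frobenius elements at the primes of $P$. Squares lie in the Frattini subgroup, so $G'$ has generator rank $t$ and relation rank at most $t+1+m\leq t^2/4$. By the Golod--Shafarevich inequality, a finite $2$-group of generator rank $t$ has relation rank greater than $t^2/4$. Hence $G'$ is infinite, and it has a quotient of order $D$.

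The corresponding field $K$ is tamely ramified, so $\rd(K)\leq\prod_iq_i$. Each $p\in P$ is unramified in $K$ with residue degree at most $2$. It therefore lies below at least $D/2$ primes, each of norm at most $p^2$.
\end{proof}
\end{lemma}

\subsection{Small elements of ideals}

The next lemma replaces any appeal to class numbers or regulators.

\begin{lemma}\label{lem:minkowski}
Let $M$ be totally real of degree $D$, with $\rd(M)\leq e^{2b}$.
\begin{enumerate}
\item Let $\fa\subseteq\OO_M$ be a non-zero ideal, and let $(y_\sigma)$ be real numbers with sum zero, indexed by the real embeddings of $M$. Then there is a non-zero $a\in\fa$ with
\[
|\sigma(a)|\leq e^{b+y_\sigma}(\Nm\fa)^{1/D}\quad\text{for all }\sigma\,.
\]
Moreover $a\OO_M=\fa\fc$ for an integral ideal $\fc$ with $\Nm\fc\leq e^{bD}$.
\item There are at most $(2e^{2b})^D$ non-zero integral ideals of norm at most $e^{bD}$.
\end{enumerate}
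\begin{proof}
The lattice $\fa\subset\R^D$ has covolume at most $e^{bD}\Nm\fa$, so Minkowski's convex body theorem provides $a$. Multiplying the inequalities bounds $\Nm\fc$. The number of ideals of norm at most $X$ is at most $X^2\zeta_M(2)\leq X^2\zeta(2)^D\leq2^DX^2$.
\end{proof}
\end{lemma}

\section{The upper bound}\label{s:upper}

We use the parametric Subspace Theorem of Evertse and Ferretti. The following is a weakened form of \cite[Theorem~2.1]{EF}, in which we do not track the dependence on the linear forms.

\begin{theorem}[Evertse--Ferretti]\label{thm:EF}
For each $\LL$ there is $C_0>1$ with the following property. Let $E$ be a number field containing the coefficients of the forms in $\LL$. For each place $w$ of $E$, let $L_{1,w},\dots,L_{n,w}\in\LL$ be independent and let $c_{1,w},\dots,c_{n,w}$ be real numbers with sum zero. Suppose that $L_{i,w}=X_i$ and $c_{i,w}=0$ for almost all $w$, and that $\sum_w\max_ic_{i,w}\leq1$. Let $0<\epsilon\leq1$. Then the non-zero $x\in E^n$ which satisfy
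\begin{equation}\label{eq:twisted}
\prod_w\max_i\big(\|L_{i,w}(x)\|_wQ^{-c_{i,w}}\big)\leq Q^{-\epsilon}\prod_w\|\det(L_{1,w},\dots,L_{n,w})\|_w^{1/n}
\end{equation}
for some $Q\geq C_0^{1/\epsilon}$ lie in a union of at most $C_0\epsilon^{-4}$ proper subspaces.
\end{theorem}

Theorem~\ref{thm:main}\ref{part:upper} is an immediate consequence of the following bound.

\begin{proposition}\label{prop:upper}
For each $\LL$ there are $C$ and $T_0$ such that
\[
N_\LL(s,\delta,T)\leq C\delta^{-4}\left(\frac{28(n+1)}\delta\right)^{(n-1)s}
\]
for all $s\geq1$, $0<\delta\leq1$ and $T\geq T_0$.
\begin{proof}
We may assume that $\LL$ is stable under $\Gal(\Qbar/\Q)$ and that $\#S=s$. For each place $p$ of $\Q$ there is $\kappa_p\geq0$, equal to zero for almost all $p$, such that
\[
\Big|\log\max_i|L_i(x)|-\log\max_j|x_j|\Big|\leq\kappa_p\quad\text{and}\quad\big|\log|\det(L_1,\dots,L_n)|\big|\leq\kappa_p
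\]
for all independent $L_1,\dots,L_n\in\LL$, all $x\neq0$, and all extensions $|\cdot|$ of $|\cdot|_p$ to $\Qbar$. Put $\kappa=\sum_p\kappa_p$ and $T_0=16n\kappa+8n\log C_0$.

\smallskip
\noindent\textit{Step 1: dividing the solutions into classes.}
Let $x$ be a solution of~\eqref{eq:subspace} with $h=h(x)\geq T_0/\delta$. For $v\in S$ put
\[
\mu_v=\max_i\|L_{i,v}(x)\|_v\,,\qquad e_{i,v}=\log\big(\mu_v/\|L_{i,v}(x)\|_v\big)\in[0,\infty]\,,
\]
and choose an index $i(v)$ with $e_{i(v),v}=0$. By~\eqref{eq:subspace},
\[
\sum_{i,v}e_{i,v}\geq(n+\delta)h-n\kappa\geq(n+\delta/2)h\,.
\]
Let $m=(n-1)s$ and $R=\lceil4(n+1)m/\delta\rceil$. At most $m$ of the $e_{i,v}$ are non-zero. Rounding down, and then decreasing further if necessary, we find integers
\[
0\leq a_{i,v}\leq\frac{Re_{i,v}}{(n+\delta/2)h}\qquad\text{with}\qquad\sum_{i,v}a_{i,v}=R-m\,.
\]
We call $(a_{i,v})$ the class of $x$. Since $a_{i(v),v}=0$, the number of classes is at most
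\[
n^s\binom Rm\leq\left(\frac{2eR}m\right)^m\leq\left(\frac{28(n+1)}\delta\right)^m.
\]

\smallskip
\noindent\textit{Step 2: covering one class.}
Put $d_{i,v}=(n+\delta/2)a_{i,v}/R$ and $d_v=\frac1n\sum_id_{i,v}$. Every $x$ in the class satisfies $\|L_{i,v}(x)\|_v\leq\mu_vH(x)^{-d_{i,v}}$, and
\[
1+\frac\delta{4n}\leq\sum_{v\in S}d_v\leq2\,.
\]
Put $c_{i,v}=(d_v-d_{i,v})/2$ for $v\in S$. For $v\notin S$, put $c_{i,v}=0$ and $L_{i,v}=X_i$. Then $\sum_ic_{i,v}=0$ and $\sum_v\max_ic_{i,v}\leq1$. With $Q=H(x)^2$ and $\epsilon=\delta/(16n)$ we obtain
\begin{equation}\label{eq:twisted_bound}
\prod_v\max_i\big(\|L_{i,v}(x)\|_vQ^{-c_{i,v}}\big)\leq e^\kappa H(x)^{1-\sum_vd_v}\leq e^\kappa Q^{-2\epsilon}\leq e^{-\kappa}Q^{-\epsilon}.
\end{equation}
The last inequality, and also $Q\geq C_0^{1/\epsilon}$, hold by the choice of $T_0$.

Let $E/K$ be the Galois extension generated by the coefficients of $\LL$. For $w\mid v$, put $f_w=[E_w:K_v]/[E:K]$ and choose $\tau_w\in\Gal(E/K)$ with $\|\cdot\|_w=\|\tau_w(\cdot)\|_v^{f_w}$. Set $L_{i,w}=\tau_w^{-1}L_{i,v}$ and $c_{i,w}=f_wc_{i,v}$. Since $\sum_{w\mid v}f_w=1$, these data satisfy the hypotheses of Theorem~\ref{thm:EF}, and the left-hand sides of~\eqref{eq:twisted} and~\eqref{eq:twisted_bound} agree on $K^n$. The product of determinants in~\eqref{eq:twisted} is at least $e^{-\kappa}$. So each class lies in at most $C_0\epsilon^{-4}$ proper subspaces.
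\end{proof}
\end{proposition}

\section{Units in general position}\label{s:lower}

We now prove the lower bound in Theorem~\ref{thm:main}. Fix an algebraic integer $\theta$ of degree $n$ whose conjugates $\theta_1,\dots,\theta_n$ are all real and whose minimal polynomial has Galois group $S_n$. Let $\Delta$ be the discriminant of this polynomial. Put
\[
\Lambda_i=\sum_{j=1}^n\theta_i^{j-1}X_j\,,\qquad\LL=\{X_1,\dots,X_n,\Lambda_1,\dots,\Lambda_n\}\,.
\]
Let $C_1\geq1$ bound the operator norms, for the supremum norm, of the matrix $(\theta_i^{j-1})$ and its inverse.

Throughout this section, $K$ is one of the fields of Lemma~\ref{lem:dense_degrees} for this $\Delta$. We write $s$ for its degree and $S$ for its set of real places, and we fix $v_0\in S$. We consider~\eqref{eq:subspace} for the forms
\begin{equation}\label{eq:forms}
L_{i,v_0}=X_i\,,\qquad L_{i,v}=\Lambda_i\quad(v\neq v_0)\,.
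\end{equation}
The set of the $\Lambda_i$ is Galois-stable, so the choice of extensions of the $\|\cdot\|_v$ to $\Qbar$ is immaterial.

The intersection of $K$ with $\Q(\theta_1,\dots,\theta_n)$ is unramified at every prime, so it equals $\Q$. Hence $M=K(\theta)$ has degree $n$ over $K$, and its Galois closure over $K$ has group $S_n$. The field $M$ is totally real, and $\rd(M)\leq e^{2b}$ for some $b$ independent of $K$.

Write $u\in M$ as $\sum_jx_j\theta^{j-1}$ with $x=x(u)\in K^n$. The real conjugates of $u$ are the numbers
\[
u_{v,i}=\sum_jv(x_j)\theta_i^{j-1}\qquad(v\in S,\ 1\leq i\leq n)\,,
\]
where $v$ is regarded as an embedding $K\hookrightarrow\R$.

\subsection{Heights and hyperplanes}

For $u\in\OO_M^\times$ define
\[
\hat h(u)=\frac1s\sum_{v\in S}\max_i\log|u_{v,i}|\,.
\]
Clearly $\hat h(uu')\leq\hat h(u)+\hat h(u')$ and $\hat h(u^j)=j\hat h(u)$ for $j\geq0$. Also $\hat h$ vanishes on $\OO_K^\times$.

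\begin{lemma}\label{lem:heights}
Let $u\in\OO_M^\times$ and $x=x(u)$, and put $C_2=\log(C_1\Delta)$.
\begin{enumerate}
\item\label{pt:spread} $\hat h(u)\geq\frac1{ns}\big|\log|u_{v,i}/u_{v,n}|\big|$ for all $v\in S$ and all $i$.
\item\label{pt:compare} $H(x)\leq\Delta\prod_{v\in S}\|x\|_v$, and $|h(x)-\hat h(u)|\leq C_2$.
\end{enumerate}
\begin{proof}
The numbers $\log|u_{v,i}|$ have sum zero. So $s\hat h(u)$ is the sum over $v$ of the difference between the maximum and the mean of $(\log|u_{v,i}|)_i$. Each difference is at least $1/n$ times the difference between the maximum and the minimum. This gives~\eqref{pt:spread}.

At a finite place $v$ we have $\|x\|_v\geq1$, because $u$ is a unit and $\theta$ is integral. We also have $\|\Delta x\|_v\leq1$, because $\Delta\OO_M\subseteq\OO_K[\theta]$. So the finite places contribute a factor between $1$ and $\Delta$ to $H(x)$. At a real place, $\max_j|v(x_j)|$ and $\max_i|u_{v,i}|$ agree up to a factor $C_1$. This gives~\eqref{pt:compare}.
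\end{proof}
\end{lemma}

To pass from points to subspaces, we use the theorem of Evertse, Schlickewei and Schmidt \cite[Theorem~1.1]{ESS}. It states that for $a_1,\dots,a_k\in\C^\times$ and a subgroup of $(\C^\times)^k$ of rank $r$, the equation $a_1z_1+\dots+a_kz_k=1$ has at most $\exp((6k)^{3k}(r+1))$ solutions in the subgroup for which no non-empty subsum vanishes.

\begin{lemma}\label{lem:hyperplane}
A proper subspace of $\Qbar^n$ contains $x(u)$ for at most $2^n\exp((6n)^{3n}ns)$ classes $u\in\OO_M^\times/\OO_K^\times$.
\begin{proof}
Let $\sigma_i\colon M\to\Qbar$ be the $K$-embedding with $\sigma_i(\theta)=\theta_i$, so that $\Lambda_i(x(u))=\sigma_i(u)$. The $\Lambda_i$ form a basis of the linear forms. So the units in question satisfy a fixed non-trivial equation $\sum_ia_i\sigma_i(u)=0$.

For each solution, choose a minimal non-empty set $I\subseteq\{i:a_i\neq0\}$ over which the sum vanishes. Then $\#I\geq2$, and there are fewer than $2^n$ possibilities for $I$. Fix $I$ and $j\in I$. The tuple $(\sigma_i(u)/\sigma_j(u))_{i\in I\setminus\{j\}}$ solves a fixed equation of the above kind with no vanishing subsum. It lies in a homomorphic image of $\OO_M^\times$, which has rank at most $ns-1$. So it takes at most $\exp((6n)^{3n}ns)$ values.

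If $u$ and $u'$ give the same tuple, then $\sigma_i(u/u')=\sigma_j(u/u')$ for some $i\neq j$. As $S_n$ is doubly transitive, all conjugates of $u/u'$ over $K$ are then equal. Hence $u/u'\in\OO_K^\times$.
\end{proof}
\end{lemma}

\subsection{Many units close to $1$ at one place}

\begin{proposition}\label{prop:units}
For every $\Gamma>0$ there is $C_3>1$, independent of $K$, with the following property. For every integer $B\geq1$ there is a set $\UU\subset\OO_M^\times$ containing $1$, with
\[
\#\UU\geq B^{(n-1)(s-1)}C_3^{-s},
\]
such that:
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{pt:small} $\hat h(u)\leq6B+1$ and $\hat h(u^{-1})\leq6B+1$ for all $u\in\UU$;
\item\label{pt:close} $u_{v_0,i}>0$ and $|\log u_{v_0,i}|\leq e^{-\Gamma s}$ for all $u\in\UU$ and all $i$;
\item\label{pt:apart} $\hat h(u/u')\geq1/(ns)$ for all distinct $u,u'\in\UU$.
\end{enumerate}
In particular, the elements of $\UU$ are distinct modulo $\OO_K^\times$.
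\begin{proof}
Consider the integer arrays $k=(k_{v,i})$ with $0\leq k_{v,i}<B$, and with $k_{v,i}=0$ whenever $v=v_0$ or $i=n$. There are $B^{(n-1)(s-1)}$ of them. For each, put
\[
y_{v,i}(k)=3\Big(k_{v,i}-\frac1n\sum_{l=1}^nk_{v,l}\Big)\,,
\]
so that $|y_{v,i}(k)|\leq3B$. Lemma~\ref{lem:minkowski}, applied to $\fa=\OO_M$, gives a non-zero $a(k)\in\OO_M$ such that
\[
z_{v,i}(k):=b+y_{v,i}(k)-\log|a(k)_{v,i}|\geq0\,.
\]
The norm of $a(k)$ is a non-zero integer, so $\sum_{v,i}z_{v,i}(k)\leq bns$.

We colour $k$ by the following data.
\begin{itemize}
\item The ideal $a(k)\OO_M$. There are at most $(2e^{2b})^{ns}$ possibilities.
\item The integers $\lfloor z_{v,i}(k)\rfloor$. These are $ns$ non-negative integers with sum at most $bns$, so there are at most $2^{(b+1)ns}$ possibilities.
\item For each $i$, the sign of $a(k)_{v_0,i}$ and the integer $\lfloor e^{\Gamma s}z_{v_0,i}(k)\rfloor$. There are at most $2^n(bnse^{\Gamma s}+1)^n$ possibilities.
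\end{itemize}
So there are at most $C_3^s$ colours, where $C_3$ depends only on $n$, $b$ and $\Gamma$.

Suppose that $k$ and $k'$ have the same colour. Then $u=a(k)/a(k')$ is a unit, and
\[
\log|u_{v,i}|=y_{v,i}(k)-y_{v,i}(k')-\big(z_{v,i}(k)-z_{v,i}(k')\big)\,,
\]
where the last term has absolute value less than $1$. Hence $u$ satisfies the bounds in~\ref{pt:small}. At $v_0$ the $y$-terms vanish, so the third part of the colour shows that $u$ satisfies~\ref{pt:close}. Finally, if $k_{v,i}\neq k'_{v,i}$, then
\[
\big|\log|u_{v,i}/u_{v,n}|\big|\geq3|k_{v,i}-k'_{v,i}|-2\geq1\,,
\]
so $\hat h(u)\geq1/(ns)$ by Lemma~\ref{lem:heights}\eqref{pt:spread}.

Now take a largest colour class, fix $k_0$ in it, and let $\UU$ consist of the quotients $a(k)/a(k_0)$ for $k$ in that class.
\end{proof}
\end{proposition}

\subsection{Proof of the lower bound}

The units of Proposition~\ref{prop:units} need not have large height. We correct this by multiplying all of them by a power of one of them.

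\begin{theorem}\label{thm:lower}
For every $T>0$ there is $c>0$ with the following property. If $0<\delta\leq c$, and $s=[K:\Q]$ is large in terms of $\delta$ and $T$, then at least $(c/\delta)^{(n-1)s}$ proper subspaces are needed to cover the solutions of~\eqref{eq:subspace}, for the forms~\eqref{eq:forms}, with $h(x)\geq T/\delta$.
\begin{proof}
Put $\Gamma=T+6+n\log(3eC_1\Delta)$, and let $C_3$ be as in Proposition~\ref{prop:units}. Neither depends on $\delta$ or $K$. Put $B=\lfloor1/(7\delta)\rfloor$. We take $\delta$ small enough that
\[
C_2\leq1/\delta\,,\qquad B\geq1/(14\delta)\,,\qquad B>C_3\,.
\]
Let $\UU$ be the set given by the proposition. Then $\hat h(u^{\pm1})\leq1/\delta$ for all $u\in\UU$.

\smallskip
\noindent\textit{Step 1: adjusting the heights.}
For large $s$ we have $\#\UU\geq2$. Choose $w\in\UU\setminus\{1\}$, so that $1/(ns)\leq\hat h(w)\leq1/\delta$. Let $j$ be the least positive integer with $j\hat h(w)\geq(T+2)/\delta$. Then $\hat h(w^j)\leq(T+3)/\delta$ and $j\leq(T+3)ns/\delta$. By subadditivity, every $u\in w^j\UU$ satisfies
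\[
(T+1)/\delta\leq\hat h(u)\leq(T+4)/\delta\,.
\]
By Lemma~\ref{lem:heights}\eqref{pt:compare}, the point $x=x(u)$ therefore satisfies
\begin{equation}\label{eq:height_window}
T/\delta\leq h(x)\leq(T+5)/\delta\,.
\end{equation}

\smallskip
\noindent\textit{Step 2: these points are solutions.}
Put $\eta=e^{-(\Gamma-1)s}\leq1$. For large $s$ we have $j+1\leq e^s$. So every $u\in w^j\UU$ has $u_{v_0,i}>0$ and $|\log u_{v_0,i}|\leq\eta$, whence $|u_{v_0,i}-1|\leq2\eta$. Since $x(1)=(1,0,\dots,0)$, it follows that
\[
\prod_{l=1}^n|v_0(x_l)|\leq(1+2C_1)(2C_1\eta)^{n-1}\leq(3C_1)^n\eta\,.
\]
At the other places, since $u$ is a unit,
\[
\prod_{v\neq v_0}\prod_i|u_{v,i}|=\prod_iu_{v_0,i}^{-1}\leq e^n.
\]
We multiply these bounds and take $s$th roots. Using Lemma~\ref{lem:heights}\eqref{pt:compare} and then~\eqref{eq:height_window}, we get
\[
\prod_{v\in S}\prod_i\frac{\|L_{i,v}(x)\|_v}{\|x\|_v}\leq(3eC_1\Delta)^ne^{1-\Gamma}H(x)^{-n}=e^{-(T+5)}H(x)^{-n}\leq H(x)^{-n-\delta}.
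\]

\smallskip
\noindent\textit{Step 3: counting subspaces.}
The elements of $w^j\UU$ are distinct modulo $\OO_K^\times$. By Lemma~\ref{lem:hyperplane}, the number of proper subspaces needed to cover the corresponding points is at least
\[
\frac{(14\delta)^{-(n-1)(s-1)}}{2^nC_3^s\exp((6n)^{3n}ns)}\,.
\]
As $s\to\infty$, the $s$th root of this tends to a positive multiple of $\delta^{-(n-1)}$, with a constant independent of $\delta$. The theorem follows.
\end{proof}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}\ref{part:lower}]
Theorem~\ref{thm:lower} gives $N_\LL(s_j,\delta,T)\geq(c/\delta)^{(n-1)s_j}$ for large $j$, where the $s_j$ are the degrees in Lemma~\ref{lem:dense_degrees}. The function $N_\LL$ is non-decreasing in $s$, and $s_{j+1}/s_j\to1$.
\end{proof}

\begin{proof}[Proof of the Corollary]
Apply Theorem~\ref{thm:lower} with $n=2$ and $\theta=\sqrt2$, and with $2\delta$ and $2\max(T,3)$ in place of $\delta$ and $T$. This gives at least $(c'/\delta)^s$ solutions $x=(\xi,1)$ with $h(\xi)\geq\max(T,3)/\delta$, where $c'$ depends only on $T$.

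For real $\xi$ we have $\max(1,|\xi|)\leq3\max(1,|\xi\pm\sqrt2|)$, and one of the numbers $|\xi\pm\sqrt2|$ is at least $1$. So for some $\alpha=\pm\sqrt2$,
\[
\min(1,|\xi-\alpha|)\leq9\cdot\frac{|\xi-\sqrt2|\,|\xi+\sqrt2|}{\max(1,|\xi|)^2}\,.
\]
Similarly, $|\xi|/\max(1,|\xi|)^2=\min(1,|\xi-\alpha|)$ for some $\alpha\in\{0,\infty\}$. Thus each solution satisfies
\[
\prod_{v\mid\infty}\min(1,\|\xi-\alpha_v\|_v)\leq9H(\xi)^{-2-2\delta}\leq H(\xi)^{-2-\delta}
\]
for one of $2^s$ systems of targets. Some system occurs at least $(c'/2\delta)^s$ times.
\end{proof}

\section{The range $\delta<1/4$}\label{s:quarter}

Throughout this section $t$ is large, and $m$, $b$, $Y$, $D$ and $K$ are as in Lemma~\ref{lem:small_primes}. Let $\mathcal P$ be a set of $mD/2$ primes of $K$ of norm at most $Y$. Let $S$ be the union of $\mathcal P$ and the real places, so that
\[
\#S=(1+m/2)D\,.
\]
Fix a real place $v_0$. Asymptotic notation refers to $t\to\infty$ and is uniform in $D$. For a fixed $0<\epsilon<1$ put
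\[
k_\epsilon=\lceil t^{1+\epsilon}\rceil\,,\qquad h_\epsilon=b+k_\epsilon\log Y=(4+o(1))k_\epsilon\log t\,.
\]

The next proposition finds products of small primes which are close together by the box principle, as was done over $\Q$ in \cite{EST}.

\begin{proposition}\label{prop:smooth}
Let $\delta',\epsilon>0$ with $4\delta'+\epsilon<1$, and let $\lambda$ be a positive integer. If $t$ is large in terms of these, then for every $D$ there is a set $A_\epsilon$ of at least $e^D$ $S$-units $\alpha\in K$ satisfying
\[
\lambda\log2\leq h(\alpha)\leq h_\epsilon\qquad\text{and}\qquad\|1-\alpha^{-1}\|_{v_0}\leq e^{-\delta'h_\epsilon}.
\]
\begin{proof}
Write $k=k_\epsilon$. Consider the ideals $\fa$ which are products of $kD$ distinct primes from $\mathcal P$. Their number is
\[
\binom{mD/2}{kD}\geq\Big(\frac m{2k}\Big)^{kD}=\exp\big((1-\epsilon+o(1))Dk\log t\big)\,.
\]
For each of them, Lemma~\ref{lem:minkowski} with $y=0$ gives a non-zero $a_\fa$, all of whose conjugates have absolute value at most $e^{h_\epsilon}$, with $a_\fa\OO_K=\fa\fc_\fa$ and $\Nm\fc_\fa\leq e^{bD}$. The norm of $a_\fa$ is a non-zero integer, so
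\[
-(D-1)h_\epsilon\leq\log|a_\fa|_{v_0}\leq h_\epsilon\,.
\]

Put $\eta=\exp(-(\delta'h_\epsilon+1)D)$. Colour $\fa$ by the ideal $\fc_\fa$, the sign of $a_\fa$ at $v_0$, and the integer $\lfloor\eta^{-1}\log|a_\fa|_{v_0}\rfloor$. Since $b=o(k)$, the number of colours is at most
\[
2(2e^{2b})^D(Dh_\epsilon\eta^{-1}+2)\leq\exp\big((4\delta'+o(1))Dk\log t\big)\,.
\]
So some colour class has at least
\begin{equation}\label{eq:class_size}
\exp\big((1-\epsilon-4\delta'+o(1))Dk\log t\big)
\end{equation}
members.

Fix $\fa_0$ in this class, and put $\alpha=a_\fa/a_{\fa_0}$ for each $\fa$ in the class. Then $\alpha\OO_K=\fa\fa_0^{-1}$, so these are distinct $S$-units. The bounds on the conjugates give $h(\alpha)=h(a_\fa,a_{\fa_0})\leq h_\epsilon$. At $v_0$ we have $\alpha>0$ and $|\log\alpha|\leq\eta$, so
\[
\|1-\alpha^{-1}\|_{v_0}\leq(2\eta)^{1/D}\leq e^{-\delta'h_\epsilon}.
\]

It remains to discard the $\alpha$ with $h(\alpha)<\lambda\log2$. Each prime dividing $\fa_0$ but not $\fa$ contributes at least $(\log2)/D$ to $h(\alpha)$. For such $\alpha$ there are thus at most $\lambda D$ of these primes, and there are equally many primes dividing $\fa$ but not $\fa_0$. So $\fa$ is determined by a subset of $\mathcal P$ of size at most $2\lambda D$. There are at most $(em)^{2\lambda D}=\exp(o(Dk\log t))$ such subsets. Comparing with~\eqref{eq:class_size}, at least $e^D$ elements remain when $t$ is large.
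\end{proof}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:quarter}]
Choose $\delta<\delta'<1/4$, then $0<\epsilon<1-4\delta'$, and an integer $\lambda$ with $\lambda\log2\geq T/\delta$. Fix $t$ so large that Proposition~\ref{prop:smooth} applies to both $\epsilon$ and $\epsilon/2$, and that
\[
\delta\big(h_\epsilon+(n-2)h_{\epsilon/2}\big)\leq\delta'h_\epsilon\,.
\]
This is possible because $h_{\epsilon/2}=o(h_\epsilon)$. Take $L_{1,v_0}=X_1-X_2$, and $L_{i,v}=X_i$ for all other pairs $(i,v)$. Consider the points
\[
x=(\alpha,1,\beta_3,\dots,\beta_n)\qquad\text{with }\alpha\in A_\epsilon\text{ and }\beta_3,\dots,\beta_n\in A_{\epsilon/2}\,.
\]
They satisfy $T/\delta\leq h(\alpha)\leq h(x)\leq h_\epsilon+(n-2)h_{\epsilon/2}$. All their coordinates are $S$-units, so the product formula gives
\[
\prod_{v\in S}\prod_i\frac{\|L_{i,v}(x)\|_v}{\|x\|_v}=\|1-\alpha^{-1}\|_{v_0}H(x)^{-n}\leq e^{-\delta'h_\epsilon}H(x)^{-n}\leq H(x)^{-n-\delta}.
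\]

A non-trivial linear equation satisfied by one of these points must involve a variable other than $X_2$. That variable is then determined by the others, so the equation holds for at most a fraction $e^{-D}$ of the points. Hence
\[
N_\LL\big((1+m/2)D,\delta,T\big)\geq e^D
\]
for every power of two $D\geq2$. Given $s\geq m+2$, we can choose such a $D$ with $s/2<(1+m/2)D\leq s$. This gives
\[
N_\LL(s,\delta,T)\geq\exp\big(s/(m+2)\big)\,,
\]
where $m$ depends only on $n$, $\delta$ and $T$.
\end{proof}

\end{document}
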